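\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm e}
\newcommand{\St}{\widetilde S}
\newcommand{\G}{G(\widetilde S)}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[The optimal range for intersection numbers]{Cross-ratios, cup products and the optimal range for intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon and \v Sari\'c defined the geometric intersection number of two cross-ratio functions on a closed surface when both are H\"older regular, with exponent $>\frac34$, for some complex structure. We give a purely topological construction, valid for cross-ratios of finite $p$-- and $q$--variation with $\frac1p+\frac1q>1$. It applies to all measure geodesic currents and to all H\"older exponents with $\nu+\nu'>1$, and it shows that the number of Bonahon and \v Sari\'c is independent of the complex structure. This range is optimal, and we give an exact integral criterion for more general moduli of continuity. As an application, the intersection number of two Liouville currents extends holomorphically to all pairs of quasi-Fuchsian groups.
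\end{abstract}

\maketitle

Consider a closed oriented surface $S$ of genus at least $2$, with fundamental group $\Gamma$ and universal cover $\St$. The space $\G$ of oriented geodesics consists of the pairs $g=(g^-,g^+)$ of distinct points of the circle at infinity $\partial_\infty\St$. A \emph{box} is a product $I\times J\subset\G$ of two intervals with disjoint closures. Intervals may or may not contain their end points, and may be reduced to a point. A \emph{cross-ratio} is a finitely additive and $\Gamma$--invariant function $\alpha(I\times J)=\alpha(I,J)$ on the set of boxes, with real or complex values. It is \emph{symmetric} if it is equal to the cross-ratio $\bar\alpha(I,J)=\alpha(J,I)$.

The first examples are the $\Gamma$--invariant Radon measures on $\G$, or \emph{measure geodesic currents}. Among them is the \emph{Liouville current} $L_m=|d\xi|\,|d\eta|/|\xi-\eta|^2$ of a complex structure $m$, where $m$ is used to identify $\St$ with the unit disk. Let $DG(\St)$ be the space of pairs of geodesics that cross. Bonahon \cite{Bon86, Bon88} defined the \emph{geometric intersection number} of two measure geodesic currents as the mass of $DG(\St)/\Gamma$ for the product measure. (We count oriented geodesics, as in \cite{BS}. For symmetric currents, this gives four times the unoriented count.)

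Many natural cross-ratios, such as the derivatives of $m\mapsto L_m$, are not measures. Given a complex structure $m_0$ and $0<\nu\leq1$, a cross-ratio $\alpha$ is \emph{$\nu$--H\"older regular} with respect to $m_0$ if $|\alpha(B)|\leq c\,L_{m_0}(B)^\nu$ for all boxes with $L_{m_0}(B)\leq1$. We write $\|\alpha\|_\nu$ for the best constant $c$. Bonahon and \v Sari\'c \cite[Theorems~1 and 13]{BS} constructed an intersection number for two such cross-ratios when $\nu>\frac34$, by summing over a decomposition of a fundamental domain of $DG(\St)$ into products of boxes. They showed that it is a locally constant function of $m_0$, but did not exclude a global dependence on $m_0$.

We will replace H\"older regularity by a condition that involves no complex structure. For $1\leq p<\infty$, say that $\alpha$ has \emph{finite $p$--variation} if, for every box $I\times J$:
\begin{enumerate}
\item the sums $\sum_k|\alpha(I_k,J)|^p+|\alpha(J,I_k)|^p$ are bounded, as $\{I_k\}$ ranges over the finite partitions of $I$ into intervals;
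\item $\alpha(I_n,J)$ and $\alpha(J,I_n)$ tend to $0$ whenever the intervals $I_n\subset I$ decrease to the empty set.
\end{enumerate}
A measure geodesic current has finite $1$--variation, even if it has atoms. A cross-ratio that is $\nu$--H\"older regular for some $m_0$ has finite $\frac1\nu$--variation, by additivity of $L_{m_0}$.

\begin{thm}
\label{thm:Main}
Let $\alpha$ and $\beta$ be cross-ratios of finite $p$--variation and finite $q$--variation, respectively, with $\frac1p+\frac1q>1$. Then they have a geometric intersection number $i(\alpha,\beta)$, defined by Formula~\eqref{eq:Def} below, which depends only on $\alpha$, $\beta$ and the topology of $S$. It is bilinear, symmetric, and invariant under homeomorphisms of $S$. In addition:
\begin{enumerate}
\item if $\alpha$ and $\beta$ are measure geodesic currents, it is equal to Bonahon's intersection number;
\item if $\alpha$ and $\beta$ are $\nu$--H\"older regular with respect to $m_0$ with $\nu>\frac34$, it is equal to the intersection number of Bonahon and \v Sari\'c, which is therefore independent of $m_0$.
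\end{enumerate}
\end{thm}

In particular, $i(\alpha,\beta)$ is defined when $\alpha$ is $\nu$--H\"older regular and $\beta$ is $\nu'$--H\"older regular with $\nu+\nu'>1$, even with respect to two different complex structures. For equal exponents, the threshold $\frac34$ becomes $\frac12$.

Our second result shows that this threshold cannot be lowered, and locates it on a finer scale. A \emph{gauge} is a function $w\colon(0,\infty)\to(0,\infty)$ such that, for some $\tau>0$, the function $w(t)/t^\tau$ is non-decreasing and $w(t)/t^{1-\tau}$ is non-increasing. We set $w(0)=0$. Fix $m_0$, and let $\|\alpha\|_w$ be the best constant $c$ such that $|\alpha(B)|\leq c\,w(L_{m_0}(B))$ whenever $L_{m_0}(B)\leq1$. Let $\mathcal X^{1-}$ be the space of symmetric cross-ratios that are $\nu$--H\"older regular with respect to $m_0$ for every $\nu<1$. It lies well within the range of \cite{BS}.

\begin{thm}
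\label{thm:Sharp}
Let $w_1$ and $w_2$ be two gauges. If
\begin{equation}
\label{eq:Dini}
\int_0^1\frac{w_1(t)\,w_2(t)}{t^2}\,dt<\infty,
\end{equation}
then Formula~\eqref{eq:Def} defines $i(\alpha,\beta)$ whenever $\|\alpha\|_{w_1}$ and $\|\beta\|_{w_2}$ are finite, and $|i(\alpha,\beta)|\leq c\,\|\alpha\|_{w_1}\|\beta\|_{w_2}$ for a constant $c=c(m_0,w_1,w_2)$.

If the integral diverges, there exist real-valued $\alpha_n$, $\beta_n\in\mathcal X^{1-}$ such that
$$
\|\alpha_n\|_{w_1}\to0,\qquad\|\beta_n\|_{w_2}\to0,\qquad i(\alpha_n,\beta_n)\to+\infty.
$$
\end{thm}

For $\nu$, $\nu'\in(0,1)$, the intersection number of \cite{BS} consequently has an extension that is continuous for $\|\cdot\|_\nu$ and $\|\cdot\|_{\nu'}$ if and only if $\nu+\nu'>1$. The end point $\nu=\nu'=\frac12$ is excluded. For two gauges comparable to $t^{1/2}|\log t|^{-a}$ near $0$, the exact condition is $a>\frac12$. Since H\"older norms dominate variations, the inequality $\frac1p+\frac1q>1$ is optimal in the same sense.

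There is also no freedom in the choice of the extension.

\begin{prop}
\label{prop:Dense}
If $0<s<\nu<1$, every symmetric cross-ratio with $\|\alpha\|_\nu<\infty$ is a limit of elements of $\mathcal X^{1-}$ for the norm $\|\cdot\|_s$.
\end{prop}

We will see that $i(\alpha,\beta)$ depends only on $\alpha+\bar\alpha$ and $\beta+\bar\beta$. When $\|\alpha\|_\nu$ and $\|\beta\|_{\nu'}$ are finite with $\nu+\nu'>1$, it is therefore determined by continuity from the numbers constructed in \cite{BS}.

Finite variation turns out to be well suited to quasi-Fuchsian groups. A point $\rho$ of the quasi-Fuchsian space $\QF(S)$ determines a complex cross-ratio $L_\rho$, the logarithm of the classical cross-ratio on its limit set. On the Fuchsian locus, which is a copy of the Teichm\"uller space, this is the Liouville current. Otal \cite{Otal} and Dong and \v Sari\'c \cite{DS} used this complexification near the Fuchsian locus to prove that $m\mapsto L_m$ is real analytic.

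\begin{thm}
\label{thm:QF}
For every $\rho\in\QF(S)$, the cross-ratio $L_\rho$ and its derivatives $L_V$ in the directions $V\in T_\rho\QF(S)$ have finite $p$--variation for some $p<2$. The function $(\rho,\rho')\mapsto i(L_\rho,L_{\rho'})$ is holomorphic on all of $\QF(S)\times\QF(S)$. Its mixed second derivative in the directions $V\in T_\rho\QF(S)$ and $W\in T_{\rho'}\QF(S)$ is equal to $i(L_V,L_W)$.
\end{thm}

By \cite[Theorem~4]{BS}, which relies on work of Thurston and Wolpert \cite{Wolpert}, the holomorphic tensor $i(L_V,L_W)$ obtained for $\rho=\rho'$ extends a multiple of the Weil-Petersson metric. By uniqueness of holomorphic extensions, it is a multiple of the holomorphic metric of Loustau and Sanders \cite{LS}, which is thus an intersection number at every point of $\QF(S)$.

The construction rests on the fact that the geometric crossing number of two geodesics is the square of their algebraic crossing number. We compute one factor by a cup product on $S$, and the other by the order of the end points at infinity. This replaces a four-dimensional summation by finitely many one-dimensional integrals, of the type introduced by Young \cite{Young}. There is a close precedent in foliation theory, where Hurder and Katok \cite{HK} and Tsuboi \cite{Tsuboi} used such area integrals on the circle to extend the Godbillon-Vey class to low regularity. For cross-ratios, the other extensions that we know of involve at least one measure. Hamenst\"adt \cite[\S2]{Ham} pairs a H\"older cross-ratio with a measure geodesic current through the corresponding cocycle for the geodesic flow, and signed Radon measures are treated in the appendix of \cite{JMG}.

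\section{The analytic estimate}
\label{sect:Young}

As in \cite{BS}, the notation $X\prec Y$ means that $X\leq cY$ for a constant $c>0$, and $X\asymp Y$ means that $X\prec Y\prec X$. A \emph{partition} is always a finite partition into intervals. Limits over partitions are taken with respect to refinement.

Let $a$ and $b$ be finitely additive functions on the subintervals of $[0,2\pi)$. For an interval $I$, let $\var_p(a;I)$ be the supremum of $(\sum|a(I_k)|^p)^{1/p}$ over its partitions. We omit $I$ when $I=[0,2\pi)$. If $\PP=\{I_1,\dots,I_m\}$ is a partition of an interval, listed in increasing order, set
$$
A_\PP(a,b)=\tfrac12\sum_{j<k}\bigl(a(I_j)b(I_k)-a(I_k)b(I_j)\bigr).
$$
If $\QQ$ refines $\PP$ and induces the partition $\QQ|I$ on $I\in\PP$, then
\begin{equation}
\label{eq:Refine}
A_\QQ(a,b)-A_\PP(a,b)=\sum_{I\in\PP}A_{\QQ|I}(a,b).
\end{equation}
The next lemma is a form of the results of \cite{Young}. We include the argument because we need to allow common atoms.

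\begin{lem}
\label{lem:Young}
The limit $A(a,b)=\lim_\PP A_\PP(a,b)$ over the partitions of $[0,2\pi)$ exists in each of the following cases.
\begin{enumerate}
\item The variations $\var_p(a)$ and $\var_q(b)$ are finite with $\frac1p+\frac1q>1$, and $a(I_n)\to0$ whenever $I_n$ decreases to $\varnothing$. Then $|A_\PP(a,b)|\leq c_{p,q}\var_p(a)\var_q(b)$ for every $\PP$.
\item For every $I$ we have $|a(I)|\leq w_1(|I|)$ and $|b(I)|\leq w_2(|I|)$, where the gauges satisfy \eqref{eq:Dini}. Then, if all intervals of $\PP$ have length $\leq r$,
$$
|A(a,b)-A_\PP(a,b)|\leq8\pi\int_0^{4r}w_1(t)w_2(t)\,t^{-2}\,dt.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\QQ$ be a partition of an interval $I$ into $m\geq2$ pieces. By \eqref{eq:Refine}, merging $I_j$ with $I_{j+1}$ decreases $A_\QQ$ by $\frac12\bigl(a(I_j)b(I_{j+1})-a(I_{j+1})b(I_j)\bigr)$.

In Case (1), normalize so that $\var_p(a;I)=\var_q(b;I)=1$. For some $j$,
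$$
|a(I_j)|^p+|a(I_{j+1})|^p+|b(I_j)|^q+|b(I_{j+1})|^q\leq\tfrac4{m-1},
$$
and merging at this $j$ changes $A_\QQ$ by at most $\bigl(\frac4{m-1}\bigr)^{1/p+1/q}$. This is summable in $m$. Merging until one piece is left, we obtain
\begin{equation}
\label{eq:Young}
|A_\QQ(a,b)|\leq c_{p,q}\var_p(a;I)\var_q(b;I).
\end{equation}

To prove convergence, fix $\varepsilon>0$. The hypothesis on $a$ implies that $a((x,y))$ and $a((x,y])$ tend to $0$ as $y$ decreases to $x$. By taking differences, $|a|\leq\varepsilon$ on all subintervals of some $(x,y)$, and the same holds to the left of $x$. By compactness of $[0,2\pi]$, there is a partition $\PP$ each of whose pieces either is a point, or is such that $|a|\leq\varepsilon$ on all its subintervals. Choose $p'>p$ with $\frac1{p'}+\frac1q>1$. Points contribute nothing to \eqref{eq:Refine}. For the other pieces, $\var_{p'}(a;I)^{p'}\leq\varepsilon^{p'-p}\var_p(a;I)^p$. Apply \eqref{eq:Young} with exponents $p'$, $q$ to each of them. H\"older's inequality and the superadditivity of $\var_p^p$ and $\var_q^q$ give
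$$
|A_\QQ(a,b)-A_\PP(a,b)|\leq c_{p',q}\,\varepsilon^{1-p/p'}\var_p(a)^{p/p'}\var_q(b)
$$
for every refinement $\QQ$ of $\PP$. The limit therefore exists.

In Case (2), set $w=w_1w_2$. At each step we can merge two adjacent pieces of total length at most $2|I|/(m-1)$. Since $w$ is increasing,
$$
|A_\QQ(a,b)|\leq\sum_{k\geq1}w\bigl(2|I|/k\bigr)\leq2\int_{1/2}^\infty w\bigl(2|I|/s\bigr)\,ds=4|I|\int_0^{4|I|}w(t)\,t^{-2}\,dt
$$
for every partition $\QQ$ of $I$. We conclude with \eqref{eq:Refine}.
\end{proof}

\section{Intersection numbers as cup products}
\label{sect:Def}

We use a complex structure $m_0$ to identify $\St$ with the unit disk, and write $L=L_{m_0}$. The definition of $i(\alpha,\beta)$ will nevertheless involve only the action of $\Gamma$ on the oriented circle $\partial_\infty\St$.

For $g\in\G$ and $z\in\St\cup\partial_\infty\St$, let $u_g(z)$ be equal to $1$ if $z$ is to the left of $g$, to $0$ if it is to the right, and to $\frac12$ if it is in the closure of $g$. Define
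$$
\lk(g,h)=u_g(h^+)-u_g(h^-).
$$
Up to sign, this is the linking number of \cite{Labourie}. It is $\Gamma$--invariant, and is equal to $\pm1$ when $g$ and $h$ cross. If we parametrize the circle by $[0,2\pi)$, then $u_g(\xi)$ differs from $\frac12\sgn(\xi-g^+)-\frac12\sgn(\xi-g^-)$ by a constant depending only on $g$. Therefore
\begin{equation}
\label{eq:Link}
\lk(g,h)=\tfrac12\sum_{s,t\in\{+,-\}}st\,\sgn(h^t-g^s)=-\lk(h,g).
\end{equation}

Let $\alpha$ and $\beta$ be two cross-ratios. Given a partition $\PP$ of the circle, choose a point $\xi_I$ in each $I\in\PP$. For a box $B=I\times J$ with $I$, $J\in\PP$, set $g_B=(\xi_I,\xi_J)$. A compactly supported function $\Phi$ on $\G\times\G$ has a Riemann sum
$$
\Lambda_\PP(\Phi)=\sum_{B,B'}\Phi(g_B,g_{B'})\,\alpha(B)\,\beta(B'),
$$
taken over all pairs of such boxes.

Let $\mathcal S$ be the space of \emph{step functions} on $\G$, namely the linear combinations of characteristic functions of boxes. The group acts on it by $\gamma\phi=\phi\circ\gamma^{-1}$. For two functions $\phi$, $\psi$ on $\G$, set
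$$
\Phi_{\phi,\psi}(g,h)=\phi(g)\,\psi(h)\lk(g,h).
$$
If $\phi$, $\psi\in\mathcal S$, then $\Lambda_\PP(\Phi_{\phi,\psi})$ is independent of the points $\xi_I$ as soon as $\PP$ is \emph{adapted} to $\phi$ and $\psi$, in the sense that the sides of the boxes defining these functions are unions of intervals of $\PP$. We say that the pair $(\alpha,\beta)$ is \emph{summable} if
$$
E_{\alpha,\beta}(\phi,\psi)=\lim_\PP\Lambda_\PP(\Phi_{\phi,\psi})
$$
exists for all $\phi$, $\psi\in\mathcal S$. In this case $E_{\alpha,\beta}$ is a bilinear form on $\mathcal S$. It is $\Gamma$--invariant, because $\Gamma$ permutes partitions and respects refinement.

\begin{lem}
\label{lem:Summable}
The pair $(\alpha,\beta)$ is summable under the hypotheses of Theorem~{\upshape\ref{thm:Main}}. It is also summable if $\|\alpha\|_{w_1}$ and $\|\beta\|_{w_2}$ are finite and \eqref{eq:Dini} holds. In this second case, for fixed $\phi$, $\psi$, we have $|E_{\alpha,\beta}(\phi,\psi)|\prec\|\alpha\|_{w_1}\|\beta\|_{w_2}$, and the limit can be computed along any sequence of adapted partitions of $[0,2\pi)$ whose mesh tends to $0$.
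\end{lem}

\begin{proof}
By bilinearity, we can assume that $\phi$ and $\psi$ are the characteristic functions of boxes $I\times J$ and $I'\times J'$ of Liouville mass $\leq1$, whose sides are subintervals of $[0,2\pi)$. For an interval $H\subset[0,2\pi)$, set
\begin{equation}
\label{eq:Marginal}
\begin{aligned}
a(H)&=\alpha(I,J\cap H)-\alpha(I\cap H,J),\\
b(H)&=\beta(I',J'\cap H)-\beta(I'\cap H,J').
\end{aligned}
\end{equation}
Each term of \eqref{eq:Link} involves only one end point of each geodesic. Summing first over the other end points, we find that $\Lambda_\PP(\Phi_{\phi,\psi})=A_\PP(a,b)$ for every adapted partition of $[0,2\pi)$.

In the first case, $a$ and $b$ satisfy Hypothesis~(1) of Lemma~\ref{lem:Young}. In the second case, the boxes in \eqref{eq:Marginal} have Liouville mass $\prec|H|$. Thus $|a(H)|\prec\|\alpha\|_{w_1}w_1(|H|)$, a similar bound holds for $b$, and Lemma~\ref{lem:Young}(2) applies. Its estimate for the partition with one piece gives the bound on $E_{\alpha,\beta}$.
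\end{proof}

The space $\G$ is an open annulus. At its first end the arc of $\partial_\infty\St$ lying to the right of $g$ becomes small, and at its second end the arc to the left does. A \emph{side function} is a function $\sigma\colon\G\to\R$ that is equal to $1$ near the first end and to $0$ near the second, and such that $\sigma\one_B\in\mathcal S$ for every box $B$. It is a substitute for the function $g\mapsto u_g(x)$ associated to a point $x\in\St$. For instance, three distinct points of $\partial_\infty\St$ define a \emph{majority side function}, equal to $1$ if at least two of them are strictly to the left of $g$, and to $0$ otherwise.

The difference of two side functions is a step function. The cocycle $\gamma\mapsto\gamma\sigma-\sigma$ therefore defines a class $\theta\in H^1(\Gamma;\mathcal S)$ which is independent of the side function $\sigma$. Its cup square is in $H^2(\Gamma;\mathcal S\otimes\mathcal S)$; see \cite[Chapter~V]{Brown}. For a summable pair, $E_{\alpha,\beta}$ sends this group to $H^2(\Gamma;\C)=H^2(S;\C)$, and we define
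\begin{equation}
\label{eq:Def}
i(\alpha,\beta)=\bigl\langle E_{\alpha,\beta}(\theta\cup\theta),[S]\bigr\rangle.
\end{equation}

Here is a concrete form of this definition. Triangulate $S$, order the vertices, and lift the triangulation to $\St$. Since $\St$ is contractible, the cohomology of $\Gamma$ is computed by equivariant simplicial cochains. Choose a side function $\sigma_x$ for each vertex $x\in\St$, with $\sigma_{\gamma x}=\gamma\sigma_x$. Then $\theta$ is represented by $[x,y]\mapsto\sigma_y-\sigma_x$. For a triangle $T$ with ordered vertices $x_0$, $x_1$, $x_2$, let $o(T)=\pm1$ record whether this order agrees with the orientation. Then
\begin{equation}
\label{eq:Concrete}
i(\alpha,\beta)=\sum_To(T)\,E_{\alpha,\beta}(\sigma_{x_1}-\sigma_{x_0},\,\sigma_{x_2}-\sigma_{x_1}),
\end{equation}
where $T$ ranges over one lift of each triangle of $S$.

\begin{lem}
\label{lem:Formal}
For a summable pair, $i(\alpha,\beta)=i(\beta,\alpha)=i(\bar\alpha,\beta)$. This number is unchanged if a homeomorphism of $S$ is applied to both $\alpha$ and $\beta$.
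\end{lem}

\begin{proof}
By \eqref{eq:Link}, $E_{\beta,\alpha}(\psi,\phi)=-E_{\alpha,\beta}(\phi,\psi)$. The cup product is anticommutative in degree $1$, which gives the first equality.

Reversing $g$ changes the sign of $\lk(g,h)$. The induced involution $\phi\mapsto\bar\phi$ of $\mathcal S$ also changes the sign of $\theta$, since $1-\bar\sigma$ is a side function. This gives the second equality.

An orientation-preserving homeomorphism preserves $\lk$, $\theta$ and $[S]$. An orientation-reversing one changes the sign of each, and $\theta$ occurs twice in \eqref{eq:Def}.
\end{proof}

\section{Comparison with sums over a fundamental domain}
\label{sect:Compare}

From now on, the triangulation has geodesic edges. For a triangle $T\subset\St$, let $\Omega_T\subset DG(\St)$ be the set of pairs that cross in the interior of $T$. For an edge $[x,y]$, set
$$
\kappa_{xy}(g,h)=\bigl(u_g(z)-u_g(x)\bigr)\bigl(u_h(y)-u_h(x)\bigr)
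$$
if $h$ crosses the interior of the edge at a point $z$, and $\kappa_{xy}(g,h)=0$ otherwise. This function vanishes unless both geodesics meet the edge.

\begin{lem}
\label{lem:Stokes}
Let $T$ have ordered vertices $x_0$, $x_1$, $x_2$. If $g$ and $h$ avoid these vertices and do not cross on the boundary of $T$, then
\begin{multline*}
\bigl(u_g(x_1)-u_g(x_0)\bigr)\bigl(u_h(x_2)-u_h(x_1)\bigr)+(\kappa_{x_0x_1}+\kappa_{x_1x_2}-\kappa_{x_0x_2})(g,h)\\
=o(T)\lk(g,h)\,\one_{\Omega_T}(g,h).
\end{multline*}
\end{lem}

\begin{proof}
When we expand the left-hand side, the terms in $u_g(x_0)$ and $u_g(x_1)$ cancel. What remains is the sum, over the points $z$ where $h$ meets the loop $x_0x_1x_2x_0$, of $u_g(z)$ times the jump of $u_h$ along the loop at $z$. This is $0$ if $h$ misses $T$. If $h$ enters $T$ at $z$ and leaves it at $z'$, it is $o(T)\bigl(u_g(z')-u_g(z)\bigr)$. The last difference is $\lk(g,h)$ if $g$ crosses $h$ inside $T$, and is $0$ otherwise.
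\end{proof}

\begin{prop}
\label{prop:Compare}
The number \eqref{eq:Def} satisfies Conclusions~{\upshape(1)} and {\upshape(2)} of Theorem~{\upshape\ref{thm:Main}}.
\end{prop}

\begin{proof}
Let $\mathcal S'$ and $\mathcal F$ be spanned by the characteristic functions of the relatively compact semialgebraic subsets of $\G$ and of $\G\times\G$, respectively. These spaces are $\Gamma$--invariant, and $\mathcal S\subset\mathcal S'$. The space $\mathcal F$ contains $\one_{\Omega_T}$, $\kappa_{xy}$, and $\Phi_{\phi,\psi}$ for $\phi$, $\psi\in\mathcal S'$, and it is stable under multiplication by $\lk$. In each of the two cases, we will find a triangulation and a $\Gamma$--invariant linear form $\Lambda$ on $\mathcal F$ such that:
\begin{enumerate}
\item[(a)] $\Lambda(\Phi_{\phi,\psi})=E_{\alpha,\beta}(\phi,\psi)$ for all $\phi$, $\psi\in\mathcal S$;
\item[(b)] for each $T$, the form $\Lambda$ vanishes on the functions that are zero outside of the set of pairs excluded in Lemma~\ref{lem:Stokes};
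\item[(c)] $\sum_T\Lambda(\one_{\Omega_T})$ is the previously defined intersection number.
\end{enumerate}

This will suffice. Indeed, by (a), $\Lambda(\Phi_{\phi,\psi})$ is an invariant extension of $E_{\alpha,\beta}$ to $\mathcal S'$. The function $\sigma'_x(g)=u_g(x)$ differs from $\sigma_x$ by an element of $\mathcal S'$, so the image of $\theta$ in $H^1(\Gamma;\mathcal S')$ is represented by $[x,y]\mapsto\sigma'_y-\sigma'_x$. We can consequently use the $\sigma'_x$ in \eqref{eq:Concrete}. Multiply the identity of Lemma~\ref{lem:Stokes} by $o(T)\lk(g,h)$, apply $\Lambda$ using (b), and sum over $T$. The terms in $\kappa$ cancel, because each edge of $S$ occurs twice with opposite signs. Since $\lk^2=1$ on $\Omega_T$, we are left with $i(\alpha,\beta)=\sum_T\Lambda(\one_{\Omega_T})$.

Suppose first that $\alpha$ and $\beta$ are measures, and let $\Lambda$ be integration against $\alpha\times\beta$. Consider adapted partitions whose mesh tends to $0$. For each pair $(g,h)$, the pair $(g_B,g_{B'})$ with $g\in B$ and $h\in B'$ eventually gives the same value of $\Phi_{\phi,\psi}$, even if some end points coincide. Thus (a) follows from dominated convergence. By Fubini's theorem, for almost every small perturbation of the vertices, the geodesics through a vertex have measure $0$ for $\alpha+\beta$, and the pairs crossing on an edge have measure $0$ for $\alpha\times\beta$. Such a triangulation satisfies (b) and (c).

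Suppose now that $\alpha$ and $\beta$ are $\nu$--H\"older regular with respect to $m_0$, with $\nu>\frac34$. We use the counting argument of \cite{BS}. Boxes with a side reduced to a point have mass $0$ and can be ignored. Call a sequence of partitions $\PP_n$ \emph{regular} if the non-degenerate intervals of $\PP_n$ have length $\asymp2^{-n}$.

A function $\Phi\in\mathcal F$ is locally constant outside of a compact semialgebraic set $Z$ of dimension $\leq3$. The $\varepsilon$--neighborhood of $Z$ has volume $\prec\varepsilon$; see \cite{Wongkew}. Given two regular sequences, rewrite $\Lambda_{\PP_n}(\Phi)$ and $\Lambda_{\PP'_n}(\Phi)$ by additivity as sums over the products $B\times B'$ of boxes of the common refinement. The two coefficients of $\alpha(B)\beta(B')$ agree unless $B\times B'$ is at distance $\prec2^{-n}$ from $Z$. Each interval of $\PP_n$ is cut into a bounded number of pieces, so there are $\prec2^{3n}$ such products. For each of them, $|\alpha(B)\beta(B')|\prec2^{-4\nu n}$. Hence
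$$
|\Lambda_{\PP_n}(\Phi)-\Lambda_{\PP'_n}(\Phi)|\prec2^{(3-4\nu)n}.
$$
Taking $\PP'_n=\PP_{n+1}$ shows that $\Lambda(\Phi)=\lim_n\Lambda_{\PP_n}(\Phi)$ exists. This limit is independent of the regular sequence. It is therefore $\Gamma$--invariant, as each element of $\Gamma$ is bi-Lipschitz on the circle.

The same count shows that $\Lambda(\Phi)=0$ if the support of $\Phi$ has dimension $\leq3$, which gives (b). Property (a) follows from the last statement of Lemma~\ref{lem:Summable}. For (c), let the triangulation subdivide a convex fundamental polygon, and let $\Omega$ be the set of pairs crossing in the interior of this polygon. The number defined in \cite[\S3]{BS} is the limit of the sum of the $\alpha(B)\beta(B')$ with $B\times B'\subset\Omega$, where the sides of $B$ and $B'$ are obtained by bisecting a fixed partition $n$ times. This sum differs from a Riemann sum of $\one_\Omega$ only by the products that meet the frontier of $\Omega$. Its limit is thus $\Lambda(\one_\Omega)=\sum_T\Lambda(\one_{\Omega_T})$.
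\end{proof}

Together with Lemmas~\ref{lem:Summable} and \ref{lem:Formal}, this proves Theorem~\ref{thm:Main}. The first half of Theorem~\ref{thm:Sharp} follows from Lemma~\ref{lem:Summable} and \eqref{eq:Concrete}.

\section{Cross-ratios defined by Poincar\'e series}
\label{sect:Series}

We need a large supply of cross-ratios with explicit bounds. The construction below is a variant of the passage from a H\"older function on the unit tangent bundle to a cross-ratio, as used in \cite{Ham}.

Let $|\gamma|$ be the hyperbolic distance from $0$ to $\gamma(0)$, and let $\Gamma_n$ be the set of $\gamma\in\Gamma$ with $n\leq|\gamma|<n+1$. We write $\gamma'$ for the derivative of $\gamma$ on the circle.

\begin{lem}
\label{lem:Geom}
Let $C\subset\G$ be compact. With constants depending only on $C$ and $m_0$:
\begin{enumerate}
\item for each $g\in C$, the number of $\gamma\in\Gamma_n$ with $\gamma g\in C$ is $\prec1$;
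\item if $\gamma\in\Gamma_n$, then $\gamma'\prec\E^n$ everywhere and, for every box $I\times J\subset C$, we have $\gamma'\prec\E^{-n}$ on all of $I$ or on all of $J$;
\item $\sum_{\gamma\in\Gamma_n}L(C\cap\gamma^{-1}C)\prec1$, and each term of this sum is $\prec\E^{-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $z=\gamma^{-1}(0)$. In (1), the points $0$ and $z$ are at bounded distance from $g$, so that $z$ is confined to two balls of bounded radius. For (2), use the formula $\gamma'(\xi)=(1-|z|^2)/|\xi-z|^2$. Here $1-|z|\asymp\E^{-n}$, and the euclidean distance from $z$ to one of $I$, $J$ is at least half of the distance between these intervals. The first part of (3) follows by integrating (1). For the second part, cover $C$ by finitely many boxes. By (2), their images under $\gamma$ have euclidean area $\prec\E^{-n}$, so that $L(\gamma C\cap C)\prec\E^{-n}$.
\end{proof}

Let $F$ be a continuous function with compact support in $\G$. If $I$ goes counterclockwise from $\xi_0$ to $\xi_1$, and $J$ from $\eta_0$ to $\eta_1$, set
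$$
\mu_F(I\times J)=\sum_{j,k\in\{0,1\}}(-1)^{j+k}F(\xi_j,\eta_k),\qquad\alpha_F(B)=\sum_{\gamma\in\Gamma}\mu_F(\gamma B).
$$

\begin{lem}
\label{lem:Series}
Suppose that $F$ is supported in the compact set $C$ and that, for some $0<s\leq1$ and $\lambda\geq1$ and for all boxes,
$$
|\mu_F(I\times J)|\leq M\min(1,\lambda|I|)^s\min(1,\lambda|J|)^s.
$$
Then the series $\alpha_F$ converges absolutely and defines a cross-ratio. If $\ell=L(B)\in(0,1]$, then
$$
|\alpha_F(B)|\prec M\min(1,\lambda^2\ell)^s\bigl(1+|\log(\lambda^2\ell)|\bigr),
$$
with a constant depending only on $C$, $s$ and $m_0$.
\end{lem}

\begin{proof}
An isometry of the disk sends the sides of $B$ to two opposite arcs of length $2t$, where $\ell=-2\log\cos t$. Since $\Gamma$ is cocompact, we can replace $B$ by a $\Gamma$--translate whose sides have length $\asymp\sqrt\ell$ and which lies in a fixed compact set. Enlarge $C$ to contain this set.

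The term $\mu_F(\gamma B)$ vanishes unless $\gamma$ sends a corner of $B$ into $C$. With $r=\lambda\sqrt\ell$, Parts (1) and (2) of Lemma~\ref{lem:Geom} then give
$$
\sum_\gamma|\mu_F(\gamma B)|\prec M\sum_{n\geq0}\min(1,r\E^{-n})^s\min(1,r\E^n)^s.
$$
The terms with $n\leq|\log r|$ are equal to $\min(1,r^2)^s$, and the others decrease geometrically from that value. This proves the estimate. Larger boxes are handled by subdivision.
\end{proof}

In particular, $\alpha_F\in\mathcal X^{1-}$ when $F$ is smooth and symmetric in its two variables. We now show that every symmetric H\"older regular cross-ratio is a Poincar\'e series.

\begin{proof}[Proof of Proposition~\ref{prop:Dense}]
By finite additivity, step functions can be integrated against $\alpha$. Let $\sigma$ be a majority side function, and let $\chi\geq0$ be a smooth compactly supported function on $\St$ with $\sum_\gamma\chi\circ\gamma=1$. For $y$, $z\in\St$ and $h\in\G$, set
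$$
\sigma_z=\sum_\gamma\chi(\gamma^{-1}z)\,\gamma\sigma,\qquad D(y,z;h)=\int(\sigma_z-\sigma_y)(g)\lk(g,h)\,d\alpha(g).
$$
The function $D$ is $\Gamma$--invariant, and $D(y,z;h)=D(0,z;h)-D(0,y;h)$. Also,
$$
D(0,z;h)=\sum_\gamma\chi(\gamma^{-1}z)\bigl(f_\gamma(h^+)-f_\gamma(h^-)\bigr),
$$
where $f_\gamma(\xi)=\int(\gamma\sigma-\sigma_0)(g)\,u_g(\xi)\,d\alpha(g)$. Each $f_\gamma$ is $\nu$--H\"older continuous, because $u_g(\xi)-u_g(\xi')$ vanishes unless $g$ has an end point in the short arc $[\xi,\xi']$. In particular, $D$ is continuous. Define
$$
F(h)=\int_h\chi(z)\,d_zD(0,z;h)=\sum_\gamma\psi_\gamma(h)\bigl(f_\gamma(h^+)-f_\gamma(h^-)\bigr).
$$
Here the functions $\psi_\gamma(h)=\int_h\chi\,d(\chi\circ\gamma^{-1})$ are smooth with compact support, and only finitely many of them are non-zero.

Pick $t$ with $s<t<\nu$. Any function of the above form satisfies $|\mu_F(I\times J)|\prec|I|^t|J|^t\max\|f_\gamma\|_{C^t}$, the maximum being over these finitely many $\gamma$. Approximate the $f_\gamma$ by smooth functions in the H\"older space $C^t$. Lemma~\ref{lem:Series}, with $\lambda=1$ and exponent $t$, then provides smooth functions $F_k$ with $\|\alpha_{F_k}-\alpha_F\|_s\to0$. Since we can symmetrize the $F_k$, it now suffices to prove that $\alpha_F=4\alpha$.

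Consider a non-degenerate box $I\times J$ with corners $h_{jk}=(\xi_j,\eta_k)$, and set $\chi_n=\sum_{|\gamma|\leq n}\chi\circ\gamma$. For some fixed $R$, this function is $1$ on the ball of radius $n-R$ about $0$, and is $0$ outside of the ball of radius $n+R$. Its first and second derivatives for the hyperbolic metric are bounded independently of $n$. By invariance and integration by parts,
$$
\sum_{|\gamma|\leq n}F(\gamma h)=-\int_hD(0,z;h)\,d\chi_n(z).
$$
Let $x_j$ and $y_k$ be the points at distance $n$ from $0$ on the rays to $\xi_j$ and $\eta_k$. For large $n$, the form $d\chi_n$ is supported along $h_{jk}$ on two arcs, which stay at bounded distance from $x_j$ and from $y_k$. Its integrals over these arcs are $1$ and $-1$, respectively. For $h=h_{jk}$, the above sum is therefore
$$
D(x_j,y_k;h_{jk})-\int_{\text{first arc}}D(x_j,z;h_{jk})\,d\chi_n-\int_{\text{second arc}}D(y_k,z;h_{jk})\,d\chi_n.
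$$
The integrals over the second arcs of $h_{0k}$ and $h_{1k}$ differ by $o(1)$ as $n\to\infty$. Indeed, move $y_k$ into a fixed compact set by an element of $\Gamma$. The images of these two asymptotic geodesics then stay in a compact subset of $\G$ and approach each other, while $D$ is uniformly continuous on compact sets and $d\chi_n$ is uniformly Lipschitz. The same holds for the first arcs of $h_{j0}$ and $h_{j1}$.

Set $U(g)=u_g(\xi_0)-u_g(\xi_1)$ and $V(g)=u_g(\eta_0)-u_g(\eta_1)$. Taking the alternating sum over the four corners gives
\begin{align*}
\alpha_F(I,J)&=\lim_n\sum_{j,k}(-1)^{j+k}D(x_j,y_k;h_{jk})\\
&=-\lim_n\int\bigl((\sigma_{y_0}-\sigma_{y_1})U+(\sigma_{x_0}-\sigma_{x_1})V\bigr)\,d\alpha.
\end{align*}
Now $\sigma_{y_k}$ is an average of majority side functions, associated to ideal triangles whose three sides pass at bounded distance from $y_k$. At least two vertices of such a triangle lie in an interval $N$ about $\eta_k$ whose length tends to $0$. For each of these side functions $\gamma\sigma$, the function $\bigl((\gamma\sigma)(g)-u_g(\eta_k)\bigr)U(g)$ is thus a combination, with bounded coefficients, of a bounded number of boxes contained in $(N\times\bar I)\cup(\bar I\times N)$. Its integral is $O(|N|^\nu)$.

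In the limit we can consequently replace $\sigma_{y_0}-\sigma_{y_1}$ by $V$, and similarly $\sigma_{x_0}-\sigma_{x_1}$ by $U$. Up to boxes of mass $0$, the product $UV$ is equal to $-1$ on $(I\times J)\cup(J\times I)$ and to $0$ elsewhere. Therefore $\alpha_F(I,J)=-2\int UV\,d\alpha=4\alpha(I,J)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Sharp}}
\label{sect:Sharp}

It remains to construct the examples in the divergent case. We use the angles $(x,y)$ of the end points as coordinates on $\G$.

\begin{lem}
\label{lem:Formula}
If $F$ is smooth with compact support and $F(x,y)=F(y,x)$, then
$$
i(\alpha_F,\alpha_F)=4\sum_{\gamma\in\Gamma}\iint F\;\partial_x\partial_y(F\circ\gamma)\,dx\,dy.
$$
\end{lem}

\begin{proof}
Let $\mu_\gamma$ be the measure $\partial_x\partial_y(F\circ\gamma)\,dx\,dy$, so that $\mu_\gamma(B)=\mu_F(\gamma B)$. If the compact set $C$ contains the support of $F$, then $|\mu_\gamma|\prec\one_{\gamma^{-1}C}\,L$ by invariance of $L$. Lemma~\ref{lem:Geom} gives
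\begin{equation}
\label{eq:Levels}
\sum_{\gamma\in\Gamma_n}|\mu_\gamma|(C)\prec1,\qquad\sum_{\gamma\in\Gamma_n}|\mu_\gamma(B)|\prec\E^{-n}
\end{equation}
uniformly over the boxes $B\subset C$. For the second estimate, note that the sum has a bounded number of non-zero terms.

Let $\Phi=\sum_To(T)\,\Phi_{\sigma_{x_1}-\sigma_{x_0},\,\sigma_{x_2}-\sigma_{x_1}}$ be the kernel occurring in \eqref{eq:Concrete}. We first show that
\begin{equation}
\label{eq:Double}
i(\alpha_F,\alpha_F)=\sum_{\gamma_1,\gamma_2}\iint\Phi\,d\mu_{\gamma_1}\,d\mu_{\gamma_2},
\end{equation}
with absolute convergence. By bilinearity, it suffices to prove the corresponding formula for $E_{\alpha_F,\alpha_F}(\one_B,\one_{B'})=A(a,b)$, where $a$ and $b$ are given by \eqref{eq:Marginal}. Define $a_\gamma$ and $b_\gamma$ by the same formulas with $\mu_\gamma$ in place of $\alpha_F$. These are measures on $[0,2\pi)$ with no atom and total mass $0$, and
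\begin{align*}
\iint_{B\times B'}\lk\,d\mu_{\gamma_1}\,d\mu_{\gamma_2}=A(a_{\gamma_1},b_{\gamma_2})&=\int a_{\gamma_1}([0,t))\,db_{\gamma_2}(t)\\
&=-\int b_{\gamma_2}([0,t))\,da_{\gamma_1}(t).
\end{align*}
By \eqref{eq:Levels} and the last two expressions, the sum of the absolute values of these numbers over $\Gamma_n\times\Gamma_m$ is $\prec\min(\E^{-n},\E^{-m})$, which is summable. In addition, $a^{(n)}=\sum_{\gamma\in\Gamma_n}a_\gamma$ satisfies $\var_1(a^{(n)})\prec1$ and $\sup_H|a^{(n)}(H)|\prec\E^{-n}$, so that $\var_{3/2}(a^{(n)})\prec\E^{-n/3}$. The series $\sum a^{(n)}$ thus converges to $a$ in $\frac32$--variation, and likewise for $b$. Lemma~\ref{lem:Young}(1) now proves \eqref{eq:Double}.

We next show that, for almost every $(g,h)$,
\begin{equation}
\label{eq:Unity}
\sum_\gamma\Phi(\gamma g,\gamma h)=\one_{DG(\St)}(g,h).
\end{equation}
Assume that $g$ and $h$ have no common end point and satisfy the hypotheses of Lemma~\ref{lem:Stokes} for all triangles. Consider the $0$--cochains $U(x)=\sigma_x(g)$ and $V(x)=\sigma_x(h)$ on $\St$. The left-hand side of \eqref{eq:Unity} is $\lk(g,h)$ times the sum of $\delta U\cup\delta V$ over all positively oriented triangles of $\St$. We have
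$$
\delta U\cup\delta V-\delta u_g\cup\delta u_h=\delta\bigl((U-u_g)\cup\delta V-\delta u_g\cup(V-u_h)\bigr).
$$
The $1$--cochain on the right is supported at bounded distance from both $g$ and $h$, and so has finite support. The same is true of $\kappa(g,h)$. The coboundary of a finitely supported cochain has sum $0$. Lemma~\ref{lem:Stokes} therefore shows that the sum of $\delta U\cup\delta V$ is $\lk(g,h)$, which proves \eqref{eq:Unity}.

In \eqref{eq:Double}, write $\gamma_2=\gamma\gamma_1$, change variables by $\gamma_1$, and sum over $\gamma_1$ for fixed $\gamma$. The sum can be taken under the integral, because $\sum_{\gamma_1}L(C\cap\gamma_1C)^2<\infty$ for every compact $C$ by Lemma~\ref{lem:Geom}(3). We obtain
$$
i(\alpha_F,\alpha_F)=\sum_\gamma\iint\one_{DG(\St)}(g,h)\,d\mu_F(g)\,d\mu_\gamma(h).
$$
The geodesics crossing $h=(\xi,\eta)$ form the two products of arcs $(\xi,\eta)\times(\eta,\xi)$ and $(\eta,\xi)\times(\xi,\eta)$. Since $F$ vanishes near the diagonal, each has $\mu_F$--mass $F(\xi,\eta)+F(\eta,\xi)=2F(h)$. The formula follows.
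\end{proof}

\begin{lem}
\label{lem:Oscillate}
There is a smooth symmetric real function $\chi$ with compact support in $\G$ such that the functions
$$
F_\lambda(x,y)=\lambda^{-1}\chi(x,y)\cos\lambda(x-y),\qquad\lambda=1,2,\dots,
$$
satisfy $\liminf_{\lambda\to\infty}i(\alpha_{F_\lambda},\alpha_{F_\lambda})>0$.
\end{lem}

\begin{proof}
Choose a geodesic $g_0$ that is not the axis of any element of $\Gamma$. Let $\bar g_0$ be its reverse, and let $C$ be a compact neighborhood of $\{g_0,\bar g_0\}$. Given an integer $N$, let $U\subset C$ be the union of a box around $g_0$ and of the reversed box, small enough that $U\cap\gamma^{-1}U=\varnothing$ for all $\gamma\neq1$ with $|\gamma|<N$. Choose $\chi$ symmetric and supported in the interior of $U$, with $0\leq\chi\leq1$ and $\iint\chi^2\geq\frac12\area(U)$.

In the sum of Lemma~\ref{lem:Formula}, the term $\gamma=1$ is $-\iint\partial_xF_\lambda\,\partial_yF_\lambda$. By the Riemann-Lebesgue lemma, it tends to $\frac12\iint\chi^2\geq\frac14\area(U)$.

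For large $\lambda$, the first partial derivatives of $F_\lambda$ are bounded by $2$. Let $\gamma\in\Gamma_n$, and let $B$ be one of the two boxes forming $U$. By Lemma~\ref{lem:Geom}(2), $\gamma'\prec\E^{-n}$ on one side of $B$, say the second. Integrating by parts in the other variable,
\begin{align*}
\Bigl|\iint_BF_\lambda\,\partial_x\partial_y(F_\lambda\circ\gamma)\Bigr|&=\Bigl|\iint_B\partial_xF_\lambda\;\partial_y(F_\lambda\circ\gamma)\Bigr|\\
&\prec\E^{-n}\area(B\cap\gamma^{-1}U).
\end{align*}
By Lemma~\ref{lem:Geom}(1), the terms $\gamma\neq1$ thus contribute at most $c\,\E^{-N}\area(U)$ in absolute value, where $c$ depends only on $C$ and $m_0$. It suffices to choose $N$ so that $c\,\E^{-N}<\frac14$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Sharp}]
Assume that the integral \eqref{eq:Dini} diverges. Set $t_k=4^{-k}$ and $\omega_k=2^k\alpha_{F_{2^k}}\in\mathcal X^{1-}$. By Lemma~\ref{lem:Oscillate}, there are $c>0$ and $k_0$ such that $i(\omega_k,\omega_k)\geq c/t_k$ for $k\geq k_0$.

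The function $F_\lambda$, its first derivatives and $\partial_x\partial_yF_\lambda$ are $O(\lambda^{-1})$, $O(1)$ and $O(\lambda)$, respectively. Lemma~\ref{lem:Series} therefore applies with $s=1$ and $M\prec\lambda^{-1}$. For $\ell=L(B)\in(0,1]$, it gives
$$
|\omega_k(B)|\prec\min(1,\ell/t_k)\bigl(1+|\log(\ell/t_k)|\bigr).
$$
A gauge satisfies $w(t_k)\min(1,\ell/t_k)\leq w(\ell)\min(t_k/\ell,\ell/t_k)^\tau$. Since the $t_k$ form a geometric sequence, it follows that $\sum_kw(t_k)|\omega_k(B)|\prec w(\ell)$.

For signs $\varepsilon_k=\pm1$, consider
$$
\alpha=\sum_{k=k_0}^n\varepsilon_kw_1(t_k)\,\omega_k,\qquad\beta=\sum_{k=k_0}^n\varepsilon_kw_2(t_k)\,\omega_k.
$$
We just saw that $\|\alpha\|_{w_1}$ and $\|\beta\|_{w_2}$ are bounded independently of $n$ and of the signs. The average of $i(\alpha,\beta)$ over all choices of signs is
$$
\sum_{k=k_0}^nw_1(t_k)w_2(t_k)\,i(\omega_k,\omega_k)\geq c\,R_n,\qquad\text{where }R_n=\sum_{k=k_0}^n\frac{w_1(t_k)w_2(t_k)}{t_k}.
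$$
The divergence of the integral implies that $R_n\to\infty$. Choose signs for which $i(\alpha,\beta)\geq cR_n$. Then $\alpha_n=R_n^{-1/4}\alpha$ and $\beta_n=R_n^{-1/4}\beta$ have the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:QF}}
\label{sect:QF}

By the theory of Ahlfors and Bers \cite{AB}, each point of $\QF(S)$ has a neighborhood $\mathcal U$ with the following property. There is a constant $K$ such that every $\rho\in\mathcal U$ is obtained by conjugating $\Gamma$ by a $K$--quasiconformal map $f_\rho$ of the sphere fixing $0$, $1$, $\infty$, and $f_\rho(z)$ is holomorphic in $\rho$. For a box with corners $(\xi_j,\eta_k)$, the precise definition of $L_\rho$ is
$$
L_\rho(I,J)=\sum_{j,k}(-1)^{j+k}\log\bigl(f_\rho(\xi_j)-f_\rho(\eta_k)\bigr),
$$
for a branch of the logarithm that is continuous on $\bar I\times\bar J$. Composing $f_\rho$ with a M\"obius map changes this logarithm by a function of $\xi$ plus a function of $\eta$. Hence $L_\rho$ is a well-defined symmetric cross-ratio, and $L_\rho(B)$ is holomorphic in $\rho$.

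We use three standard properties of normalized $K$--quasiconformal maps $f$, all uniform in $f$; see \cite{AIM}. These maps and their inverses are equicontinuous on compact sets. Every disk $\Delta$ satisfies $(\diam f(\Delta))^2\prec\area f(\Delta)$. Finally, by Astala's theorem \cite{Astala}, $\area f(X)\prec(\area X)^{1/K}$ for the measurable subsets $X$ of a fixed disk.

\begin{lem}
\label{lem:QF}
Let $\frac{2K}{K+1}<p<2$. The cross-ratios $L_\rho$ with $\rho\in\mathcal U$ have finite $p$--variation, and on each box the bound is uniform in $\rho$.
\end{lem}

\begin{proof}
Fix a box $I\times J$. For an interval $H\subset I$, the number $L_\rho(H,J)$ is the increment of $\log\frac{z-f_\rho(\eta_1)}{z-f_\rho(\eta_0)}$ along the arc $f_\rho(H)$. By equicontinuity, this arc stays at a definite distance from the two singularities, and is small when $H$ is short. Therefore $|L_\rho(H,J)|\prec\diam f_\rho(H)$, first for short $H$, and then for all $H$ by subdivision. This gives Condition~(2) in the definition of finite variation.

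Let $\mathcal D_n$ be the dyadic decomposition of the circle into $2^n$ equal closed arcs. Enclose each $H\in\mathcal D_n$ in the disk of radius $|H|$ about its midpoint. These disks have bounded overlap, and their union has area $\prec2^{-n}$. Thus $\sum_{H\in\mathcal D_n}(\diam f_\rho(H))^2\prec2^{-n/K}$. By H\"older's inequality,
$$
\sum_{H\in\mathcal D_n}(\diam f_\rho(H))^p\prec2^{-an},\qquad\text{where }a=\frac p2+\frac p{2K}-1>0.
$$
Let $\{I_k\}$ be a partition of $I$. The maximal dyadic arcs contained in $\bar I_k$ cover its interior, and there are at most two of them in each $\mathcal D_n$. Different $I_k$ give different arcs. By Minkowski's inequality,
$$
\Bigl(\sum_k(\diam f_\rho(I_k))^p\Bigr)^{1/p}\leq2\sum_n\Bigl(\sum_{H\in\mathcal D_n}(\diam f_\rho(H))^p\Bigr)^{1/p}\prec1.
$$
This proves Condition~(1).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:QF}]
Cauchy's formula expresses $L_V$ as an integral, with bounded weight, of the $L_\rho$ over a small circle in $\mathcal U$. By Lemma~\ref{lem:QF}, Minkowski's inequality and dominated convergence, $L_V$ also has finite $p$--variation. All exponents involved are less than $2$, so Theorem~\ref{thm:Main} defines $i(L_\rho,L_{\rho'})$ and $i(L_V,L_W)$.

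Let $i_\PP(\alpha,\beta)$ be the finite sum obtained by replacing each term of \eqref{eq:Concrete} by its Riemann sum for an adapted partition $\PP$ of $[0,2\pi)$. On a product $\mathcal U\times\mathcal U'$ of neighborhoods as above, the functions $i_\PP(L_\rho,L_{\rho'})$ are holomorphic. By Lemmas~\ref{lem:Young}(1) and \ref{lem:QF} they are uniformly bounded, and hence locally equicontinuous. Their pointwise convergence to $i(L_\rho,L_{\rho'})$ is therefore locally uniform. The limit is holomorphic, and the derivatives converge as well. By bilinearity, the mixed derivative of $i_\PP(L_\rho,L_{\rho'})$ is $i_\PP(L_V,L_W)$, which converges to $i(L_V,L_W)$.
\end{proof}

\end{document}
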